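\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\a{\alpha}
\def\l{\lambda}
\def\La{\Lambda}
\def\Pr{{\bf P}}
\def\E{{\bf E}}
\def\hth{\hat\theta}

\begin{document}

\title{Directed percolation in two dimensions:\\ Exact asymptotics without fully occupied rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study directed bond percolation on the rectangular lattice with occupation probabilities that are uniform, or periodic from row to row, and need not equal one anywhere. The probability $P_{M,N}$ that opposite corners of a rectangle are joined is expressed through a renewal series, which is shown to have a mass gap. It follows that $P_{M,N}\sim A(\a)N^{-1/2}e^{-NI(\a)}$, with $A$ and $I$ analytic, for every aspect ratio $\a=M/N$ outside the percolation cone. This holds below, at and above the percolation threshold. Above the threshold we also obtain an expansion that is uniform across the critical aspect ratio. It gives the correlation length exponent $\nu=2$, with equal amplitudes on the two sides.
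\end{abstract}

The solved models of directed percolation have some edges that are occupied with certainty. Domany and Kinzel \cite{dk} occupied all horizontal edges, and Wu and Stanley \cite{ws} recognized their model as a random walk. Chen and Wu \cite{cw} required only every second row to be full. They found a critical aspect ratio with exponent $\nu=2$, and proposed removing the full rows as the eventual goal. Later work sharpened the asymptotics and treated other lattices \cite{chen,cc}, but kept the edges of unit probability.

\medskip
For the unrestricted model, Durrett \cite{durrett} established the percolation cone together with exponential bounds, and Kuczek \cite{kuczek} introduced break points to prove a central limit theorem for its edge. Sharp asymptotics of Ornstein--Zernike type are known for undirected models, both below the threshold \cite{ci,dm} and for finite clusters above it \cite{cil,fh}. These results do not cover a directed connection made by a cluster that may be critical or infinite.

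\medskip
In this paper we remove the full rows. We use Kuczek's break points with a finite horizon, so that they exist in every phase, and apply to them the renewal scheme of Ornstein--Zernike theory. The new step is a short proof of the mass gap, based on planarity and convexity, which does not depend on the phase.

\medskip
The model is as follows. On the sites $(m,j)\in{\mathbb Z}^2$, the edge $(m,j)\to(m+1,j)$ is occupied with probability $x_j$ and the edge $(m,j)\to(m,j+1)$ with probability $y_j$, all independently. The probabilities have period $q$ in $j$, and
\[
0<y_j<1,\qquad 0\le x_j\le1,\qquad \bar x=\max_jx_j>0 .
\]
The uniform lattice is the case $q=1$. Let $P_{M,N}$ be the probability that an occupied path connects $(0,0)$ to $(M,qN)$, and put $\a=M/N$.

\medskip
We call row $qn$ {\it level} $n$. {\it Layer} $n$ consists of the edges leaving the rows $q(n-1),\dots,qn-1$. A point $b$ of level $n$ is a {\it descendant} of a point $a$ of level $k$ if an occupied path within layers $k+1,\dots,n$ leads from $a$ to $b$. Let $W_n^U$ be the set of descendants at level $n$ of a subset $U$ of level $0$. Write
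\[
W_n=W_n^{\{0\}},\qquad T=\min\{n:W_n=\emptyset\},\qquad \theta=\Pr(T=\infty).
\]
Let $\hth$ be the corresponding survival probability for paths traced backward from the origin. For $q=1$ we have $\hth=\theta$.

\medskip
For $\l<\l_{\max}=-\ln\bar x$ define
\[
\chi_n(\l)=\sum_m\Pr(m\in W_n)\,e^{\l m},\qquad
\La(\l)=\lim_{n\to\infty}\frac1n\ln\chi_n(\l).
\]
The limit exists because $\chi_{n+k}\le\chi_n\chi_k$ and $\chi_1\le\prod_{j=0}^{q-1}(1-x_je^\l)^{-1}$. It is convex, nondecreasing, and at least $\ln(y_0\cdots y_{q-1})$. Put
\[
\a_\pm=\La'(0\pm),\qquad I(\a)=\sup_{\l<\l_{\max}}[\l\a-\La(\l)].
\]
If $\bar x=1$, we read $\La(0)$ as $\La(0-)$ and set $\a_+=\infty$. We shall see that $\La(0)\le0$ always. The system is said to be in the {\it percolating phase} if $\La(0)=0$ and $\a_-<\a_+$.

\medskip
Our results are collected in the following statement, where $\Phi$ is the standard normal distribution function.

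\medskip\noindent
{\it Proposition:

\medskip
(i) For all values of the probabilities, $I$ is analytic on $(0,\a_-)\cup(\a_+,\infty)$, with $I>0$ and $I''>0$. There is a positive analytic function $A$ on this set such that, uniformly on compact subsets,
\begin{equation}
P_{M,N}=\frac{A(\a)}{\sqrt N}\,e^{-NI(\a)}\big[1+O(1/N)\big].\label{OZ}
\end{equation}
If $q=1$, $x<1$ and $\La(0)<0$, then $\a_-=\a_+$ and these statements hold on all of $(0,\infty)$.

\medskip
(ii) In the percolating phase $\theta\hth>0$, and $P_{M,N}=\theta\hth+O(e^{-cN})$ uniformly on compact subsets of $(\a_-,\a_+)$.

\medskip
(iii) In the percolating phase, $I$ continues analytically from the left to a function $J$ on an interval $|\a-\a_-|<\delta$, and
\[
J(\a)=\frac{(\a-\a_-)^2}{2\sigma^2}+O(|\a-\a_-|^3),\qquad 0<\sigma<\infty .
\]
Put $w={\rm sgn}(\a-\a_-)\sqrt{2J(\a)}$. There is an analytic function $D$ such that, uniformly on this interval,
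\begin{equation}
P_{M,N}=\theta\hth\,\Phi(w\sqrt N)+\frac{e^{-NJ(\a)}}{\sqrt N}\big[D(\a)+O(1/N)\big].\label{uniform}
\end{equation}
In particular, on compact subsets of $0<|\a-\a_-|<\delta$,
\begin{equation}
\big|P_{M,N}-\theta\hth\,{\bf 1}_{\a>\a_-}\big|=\frac{A(\a)}{\sqrt N}\,e^{-N/\xi}\big[1+O(1/N)\big],\label{twosided}
\end{equation}
where $\xi=1/J$ and, as $\a\to\a_-$ from either side,
\begin{equation}
\xi\sim\frac{2\sigma^2}{(\a-\a_-)^2},\qquad
A(\a)\sim\frac{\theta\hth\,\sigma}{\sqrt{2\pi}\,|\a-\a_-|}.\label{xi}
\end{equation}
If $q=1$ and $x<1$, the same holds at $\a_+$, with the two sides exchanged and with its own constant $\sigma$.}

\medskip\noindent
Remarks:

\medskip
1. The limiting values $0,\frac12,1$ of the solved models become $0,\frac12\theta\hth,\theta\hth$, and (\ref{xi}) gives $\nu=2$. For the standard model, part (ii) and the Gaussian limit on the scale $M-\a_-N=O(\sqrt N)$ are essentially contained in \cite{durrett,kuczek}. The new results are (\ref{OZ})--(\ref{xi}).

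\medskip
2. Take $q=1$ and $x=y=p$, with threshold $p_c$. By \cite{durrett}, connections decay exponentially for $p<p_c$, while the edge speed relative to the diagonal is zero at $p_c$ and positive above it. Thus $\La(0)<0$ for $p<p_c$. Conversely, $\La(0)<0$ means that $\chi_n(0)<1$ for some $n$. This is an open condition that excludes percolation, so $\La(0)=0$ for $p\ge p_c$. Comparing the edge speed with (i) and (ii), we find $\a_-=\a_+=1$ at $p_c$ and $\a_-<\a_+$ above it. Hence (\ref{OZ}) holds for every $\a>0$ if $p<p_c$, and for every $\a\ne1$ if $p=p_c$. The percolating phase is exactly $p>p_c$.

\medskip
3. The contour formula of \cite{cw} corresponds to $q=2$, $x_0=1$, $x_1=x$, $y_0=y_1=y$. Here $\theta=\hth=1$, and the series of Lemma 1 below reduce to $H=1/(1-t)$ and
\[
F=\frac{sy^2}{1-[1-y^2+x(1-y)^2]\,t+x(1-y)^2t^2}.
\]
This gives $\a_-=[1-y^2-x(1-y)^2]/y^2$. It is twice the critical value in \cite{cw}, where the aspect ratio is $M/2N$.

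\medskip\noindent
{\it Proof of the Proposition}:

\medskip
We use two standard facts. The first is {\it crossing}: two directed paths whose order at the top is opposite to their order at the bottom share a site, where one may switch between them. The second is the BK inequality \cite{bk}: the probability that two given connections occur along disjoint paths is at most the product of their probabilities. Below, $C$ and $c$ are positive constants that may change from line to line.

\medskip
Fix $\l\ne0$ with $\l<\l_{\max}$. The {\it extreme point} of a set is its minimum if $\l<0$, and its maximum if $\l>0$. Let $e_n$ be the extreme point of $W_n$, and put
\[
Z_n=\E[e^{\l e_n};T>n],\qquad \kappa=\kappa(\l)=(1-e^{-|\l|})^{-1}.
\]
Summing a geometric series gives $Z_n\le\chi_n\le\kappa Z_n$. Keeping only the descendants of $e_n$ gives $Z_{n+k}\ge Z_nZ_k$. Since $\chi_n$ is submultiplicative, we conclude that
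\begin{equation}
Z_n\le e^{n\La}\le\chi_n\le\kappa Z_n .\label{apriori}
\end{equation}
For $\l<0$ we have $Z_n\le1$, and therefore $\La(0)\le0$. If $U$ has extreme point $0$, and $Z_n^U$ is defined from $W_n^U$ in the same way, then
\begin{equation}
Z_n\le Z_n^U\le\sum_{a\in U}e^{\l a}Z_n\le\kappa Z_n .\label{ZU}
\end{equation}

Call $k\le n$ an {\it $n$-break} if $W_k\neq\emptyset$ and $e_k$ has a descendant at level $n$. In that case, by crossing, $e_j$ is the extreme descendant of $e_k$ for every $j\in[k,n]$. It follows that a level $j<k$ is then an $n$-break if and only if it is a $k$-break. Define
\begin{align*}
G_k(m)&=\Pr(T>k,\ e_k=m),\\
F_k(m)&=\Pr(T>k,\ e_k=m,\ \text{no $k$-break in }[1,k-1]),\qquad k\ge1 .
\end{align*}
Let $H_k(m)$, $k\ge0$, be the probability that the origin is connected to $(m,qk)$ but none of the sites $(e_j,qj)$, $1\le j\le k$, is. Write $F(t,s)=\sum F_k(m)t^ms^k$, and similarly for $G$ and $H$. Prescribing finitely many edges shows that
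\begin{equation}
F_1(0)>0,\qquad F_1(1)>0.\label{aperiodic}
\end{equation}

\medskip\noindent
{\it Lemma 1: As power series, $G=1/(1-F)$ and
\begin{equation}
\sum_{M,N}P_{M,N}\,t^Ms^N=\frac{H(t,s)}{1-F(t,s)}.\label{exact}
\end{equation}
Proof of Lemma 1:}

\medskip
On $\{T>n\}$ with $n\ge1$, let $k$ be the first $n$-break in $[1,n]$. The condition that there is no earlier one involves only the first $k$ layers. The survival of $e_k$ and the increment $e_n-e_k$ involve only later layers. Hence $G_n(m)=\sum_{k,a}F_k(a)G_{n-k}(m-a)$, that is, $G=1+FG$.

Next suppose that the origin is connected to $(M,qN)$. Let $k$ be the last level for which $(e_k,qk)$ is connected to this site. Then $k$ is an $N$-break, so the later $e_j$ are determined by the cluster of $e_k$. This gives $P_{M,N}=\sum_{k,a}G_k(a)H_{N-k}(M-a)$, which is (\ref{exact}). $\square$

\medskip
The next Lemma is the mass gap.

\medskip\noindent
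{\it Lemma 2: For every $\l\ne0$ with $\l<\l_{\max}$ we have
\begin{equation}
F(e^\l,e^{-\La(\l)})=1,\label{root}
\end{equation}
and both $F$ and $H$ converge absolutely in a neighborhood of $(e^\l,e^{-\La(\l)})$.

\medskip\noindent
Proof of Lemma 2:}

\medskip
Put $f_k=\sum_mF_k(m)e^{\l m-k\La}$. By Lemma 1,
\[
\sum_nZ_ne^{-n\La}s^n=\Big(1-\sum_kf_ks^k\Big)^{-1}.
\]
By (\ref{apriori}) the coefficients on the left lie in $[\kappa^{-1},1]$. The sum is thus finite for $s<1$ and diverges as $s\uparrow1$. Hence $\sum f_k=1$, which is (\ref{root}).

\medskip
Suppose that $\La$ were affine on an interval not containing $0$. Then (\ref{root}) would express the constant $1$ as a sum of exponentials in $\l$ with nonnegative coefficients. By (\ref{aperiodic}) at least one term would be strictly convex, which is impossible. So $\La$ is strictly convex on each side of $0$. Together with $\La(0)\le0$ this gives
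\begin{equation}
\gamma:=\La(\l)-2\La(\l/2)>0 .\label{gamma}
\end{equation}

We claim that for every $U$ with extreme point $0$ and every $n\ge0$,
\begin{equation}
\sum_be^{\l b}\,\Pr\big(W_n\ne\emptyset,\ b\in W_n^U\setminus W_n\big)\le\kappa(\l/2)^3e^{n(\La-\gamma)}.\label{twopath}
\end{equation}
On this event there is a path from some $a\in U$ to $b$, and a path from $0$ to some $b'\in W_n$. They share no site, because $b\notin W_n$. By crossing they keep their order, so $\l b\le\l b'$ and $e^{\l b}\le e^{\l b/2}e^{\l b'/2}$. The BK inequality now bounds the left side of (\ref{twopath}) by
\[
\sum_{a\in U}e^{\l a/2}\,\chi_n(\l/2)^2 .
\]
Applying (\ref{apriori}) at $\l/2$ proves the claim.

\medskip
To find the first break we use a restart procedure. Start from $U$, and in this paragraph and the next let $e_n$ denote the extreme point of $W_n^U$. Put $\tau_0=0$, and let $\tau_{i+1}$ be the first level at which $e_{\tau_i}$ has no descendant. Stop if this level is infinite or if $W^U$ is empty there. For $\tau_i\le j<\tau_{i+1}$ the point $e_j$ descends from $e_{\tau_i}$, so it too has no descendant at level $\tau_{i+1}$. Consequently, if $W_n^U\neq\emptyset$, the first $n$-break is the $\tau_i$ for which $\tau_i\le n<\tau_{i+1}$.

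One step of the procedure is described by the positive operator
\[
(S_\epsilon\phi)(U)=\E\big[e^{\l e_T-T\La+\epsilon T}\,\phi(W_T^U-e_T);\ T<\infty,\ W_T^U\ne\emptyset\big].
\]
On $\{T=k\}$, any ancestor $b\in W^U_{k-1}$ of $e_k$ lies outside the nonempty set $W_{k-1}$. By (\ref{twopath}), with a factor $\chi_1$ for the last layer, this event contributes at most $Ce^{-\gamma k}$ to $S_01$, uniformly in $U$. Decomposing at the first $n$-break gives
\[
Z_n^U=\sum_{i\ge0}\E\big[e^{\l e_{\tau_i}}Z_{n-\tau_i};\ \tau_i\le n,\ W^U_{\tau_i}\ne\emptyset\big].
\]
Divide by $e^{n\La}$, use (\ref{apriori}) and (\ref{ZU}), and let $n\to\infty$. We find that $h=\sum_{i\ge0}S_0^i1$ satisfies $1\le h\le\kappa^2$. Since $S_0h=h-1$, for small $\epsilon>0$ we have
\[
S_\epsilon h\le(1-\kappa^{-2})h+C\kappa^2\sum_k(e^{\epsilon k}-1)e^{-\gamma k}\le\big(1-\tfrac12\kappa^{-2}\big)h .
\]
It follows that $\sum_iS_\epsilon^i1\le2\kappa^4$.

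\medskip
Now run the procedure from the set $W_1$ at level $1$. The event defining $F_k(m)$ is that it restarts at level $k$ from the point $m$. Therefore
\begin{equation}
\sum_kf_ke^{\epsilon k}\le2\kappa^4e^\epsilon .\label{fgap}
\end{equation}
On the event defining $H_k(m)$, $k\ge1$, let $j$ be the first $k$-break in $[1,k]$. A path to $(m,qk)$ enters level $k$ at a point that descends from $W_j$ but not from $e_j$, and then runs horizontally. Applying (\ref{twopath}) from level $j$ onward, we obtain
\begin{equation}
\sum_mH_k(m)e^{\l m-k\La}\le\frac{\kappa(\l/2)^3}{1-x_0e^\l}\sum_{j=1}^kf_je^{-\gamma(k-j)}.\label{hgap}
\end{equation}
Also $H_0(m)=x_0^m$. By (\ref{fgap}), the right side of (\ref{hgap}) decays exponentially in $k$. All constants, including $\epsilon$, can be chosen locally uniformly in $\l$. Applying the bounds at a slightly larger $\l$ and using the continuity of $\La$ proves the Lemma. $\square$

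\medskip
Coefficients will be extracted as follows.

\medskip\noindent
{\it Lemma 3: Let $F$ and a power series $K(t,s)$ converge absolutely near a point $(t_0,s_0)$ with positive coordinates, and let $F(t_0,s_0)=1$. Near $z_0=\ln t_0$, the equation $F(e^z,e^{-L(z)})=1$ with $L(z_0)=-\ln s_0$ defines an analytic function $L$, and $L''(z_0)>0$. For each small $\varphi_0>0$ there is $\eta>0$ such that, for $|{\rm Re}\,z-z_0|<\eta$ and $|{\rm Im}\,z|\le\pi$,
\begin{equation}
[s^n]\,\frac{K(e^z,s)}{1-F(e^z,s)}=B(z)e^{nL(z)}\,{\bf 1}_{|{\rm Im}\,z|\le\varphi_0}+O(s_0^{-n}e^{-\eta n}).\label{coef}
\end{equation}
Here $B(z)$ is $K/(s\,\partial_sF)$ evaluated at $(e^z,e^{-L(z)})$.

\medskip\noindent
Proof of Lemma 3:}

\medskip
Since $\partial_sF>0$ at $(t_0,s_0)$, the implicit function theorem gives $L$. Let $\langle\cdot\rangle$ denote the average with the weights $F_k(m)t_0^ms_0^k$. Differentiating twice at $z_0$ gives
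\begin{equation}
L'=\langle m\rangle/\langle k\rangle,\qquad L''=\langle(m-kL')^2\rangle/\langle k\rangle,\label{moments}
\end{equation}
and $L''>0$ by (\ref{aperiodic}). Again by (\ref{aperiodic}), the only zero of $1-F$ with $|t|=t_0$ and $|s|\le s_0$ is $(t_0,s_0)$. For $z$ near $z_0$, the function $K/(1-F)-B/(1-se^{L})$ is therefore analytic and bounded in a disc $|s|\le s_0e^\eta$. By compactness the same is true of $K/(1-F)$ itself when $\varphi_0\le|{\rm Im}\,z|\le\pi$, after decreasing $\eta$. Cauchy's estimate gives (\ref{coef}). $\square$

\medskip
We can now prove (\ref{OZ}). Lemmas 2 and 3 show that $\La=L$ is analytic, with $\La''>0$, at every $\l\neq0$. As $\l\to-\infty$ we have $\La'\to0$, because $\La$ is nondecreasing, convex and bounded below. If $\l_{\max}>0$, then $\La\ge\ln(\chi_1/\kappa)\to\infty$ as $\l\to\l_{\max}$, so $\La'\to\infty$. Thus each $\a\in(0,\a_-)\cup(\a_+,\infty)$ equals $\La'(\l)$ for a unique $\l\ne0$, which depends analytically on $\a$. Moreover $I(\a)=\l\a-\La(\l)>-\La(0)\ge0$ and $I''=1/\La''$.

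Extract the coefficient of $t^M$ in (\ref{exact}) on the circle $|t|=e^\l$, using Lemma 3 with $K=H$. The point $z=\l$ is a nondegenerate saddle of $L(z)-\a z$. Laplace's method gives (\ref{OZ}), locally uniformly in $\a$, with
\[
A(\a)=B(\l)\big/\sqrt{2\pi\La''(\l)}>0 .
\]
The last sentence of (i) is proved at the end.

\medskip
We turn to the percolating phase. Put $l_n=\min W_n^{[0,\infty)}$ and $r_n=\sup W_n^{(-\infty,0]}$. On $\{T>n\}$ these equal $\min W_n$ and $\sup W_n$, by crossing. The following estimates are due to Durrett \cite{durrett} for the standard model. We adapt his block construction to cover our case.

\medskip\noindent
{\it Lemma 4: In the percolating phase $\theta>0$, and for $\a_-<a<a'<\a_+$,
\begin{equation}
\Pr(l_n\ge an)+\Pr(r_n\le a'n)+\Pr(n<T<\infty)\le Ce^{-cn}.\label{edge}
\end{equation}
Proof of Lemma 4:}

\medskip
Suppose first that $\bar x=1$, and select one full row in each layer, periodically. Let $X_n$ be the leftmost site reached from $[0,\infty)$ in the $n$-th such row. Then $X_n$ is a random walk whose steps have exponential tails, and $X_n\le l_n\le X_{n+1}$. By (\ref{ZU}), $\La(\l)=\ln\E e^{\l(X_2-X_1)}$, so $\La(0)=0$ and $\a_-$ is the mean step. Also $r_n=\infty$ for $n\ge1$, and $T\in\{1,\infty\}$ almost surely. The Lemma follows from Cram\'er's bound.

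\medskip
Now let $\bar x<1$. For $\l<0$ the sequence $\E e^{\l l_n}$ is submultiplicative. With (\ref{apriori}) and (\ref{ZU}) this gives
\[
e^{n\La(\l)}\le\E e^{\l l_n}\le\kappa e^{n\La(\l)},\qquad\text{where }\La(\l)=\l\a_-+o(\l).
\]
Letting $\l\uparrow0$ in the lower bound gives $\E l_n\le n\a_-$. The upper bound, with $|\l|$ small, gives for each $\zeta>0$
\begin{equation}
\Pr(l_k\le\a_-k-\zeta R)\le Ce^{-cR},\qquad k\le2R.\label{chernoff}
\end{equation}
Together these imply that $l_n/n\to\a_-$ in probability.

Consider a path from $[0,\infty)$ to the point $l_{2R}$. With probability tending to one as $R\to\infty$, it ends to the left of $2R\a_-+\zeta R/2$, and its position at every level $k$ is within $\zeta R$ of $\a_-k$. Indeed, a deviation to the left is excluded by (\ref{chernoff}). A deviation to the right is excluded by (\ref{chernoff}) with $\zeta/2$, applied to the half-line starting at $\a_-k+\zeta R$ on level $k$. The same argument with $\l>0$ and $r_n$ gives such a path of slope $\a_+$.

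\medskip
Measure the position $m$ at level $k$ by
\[
X=\frac{2m-(\a_++\a_-)k}{\a_+-\a_-},
\]
so that the two slopes become $\pm1$. Fix $\beta\in(0,\frac12)$. For $i+n$ even, let $X_i=(1-\beta)Ri$. Call $(i,n)$ {\it good} if there are two occupied paths from level $nR$ to level $(n+2)R$ which, at each level $nR+j$, lie within $\beta R/10$ of $X_i-\beta R+j$ and of $X_i+\beta R-j$ respectively. The probability of being good tends to one as $R\to\infty$, and the range of dependence does not grow with $R$.

Suppose that $(i-1,n-1)$ and $(i,n)$ are good. The first path of $(i-1,n-1)$ is near $X_i+j$ at level $nR+j$. It meets the second path of $(i,n)$ between $j=0$ and $j=3\beta R/4$. The latter meets the first path of $(i,n)$ between $j=3\beta R/4$ and $j=2\beta R$. So the incoming path can be continued along either path of $(i,n)$. The same holds in mirror image. Every chain of good sites with steps $(\pm1,1)$ is therefore followed, to within $O(R)$, by an occupied path.

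We use the following fact, which comes from domination by an independent field \cite{lss} and the contour estimate of \cite[Secs.\ 10, 11]{durrett}. Given $\epsilon>0$ and the range of dependence, if good sites have density close enough to one, then a chain joins $\{i\ge2\}\times\{0\}$ to $\{i\le-(1-\epsilon)n\}\times\{n\}$ except with probability $Ce^{-cn}$. The mirror image also holds. Taking $\beta,\epsilon$ small and then $R$ large bounds the first two terms of (\ref{edge}).

\medskip
On $\{T=n\}$, a path from $(-\infty,0]$ to $r_n$ cannot meet the cluster of the origin. At level $n-1$ it therefore lies to the left of $l_{n-1}$. Hence
\[
\Pr(T=n)\le\Pr(l_{n-1}>an)+\Pr(r_n<a'n)+\Pr\big(r_1\ge(a'-a)n\big)\le Ce^{-cn},
\]
which bounds the third term. Finally, $\Pr(T>n)\ge\kappa^{-1}e^{n\La(\l)}$ for every $\l<0$, by (\ref{apriori}). Since $\La(0)=0$, this probability is not exponentially small. Thus $\theta>0$. $\square$

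\medskip
Rotating the lattice by $180^\circ$ and reversing the arrows gives a model of the same type, with probabilities $x_{-j}$ and $y_{-j-1}$. It has the same $P_{M,N}$. It also has the same $\La$, because
\[
\chi_N\le\sum_MP_{M,N}e^{\l M}\le\frac{\chi_N}{1-x_0e^\l}.
\]
So Lemma 4 applies to backward clusters, and $\hth>0$. Let $\hat T(M,N)$ be the least $i\ge1$ such that no site of level $N-i$ is connected to $(M,qN)$, and define
\[
Q_{M,N}=\Pr\big(T>N,\ l_N\le M,\ \hat T(M,N)>N\big).
\]
A connection from the origin to $(M,qN)$ implies this event. Conversely, suppose that the event occurs and $r_N\ge M$. A path from level $0$ to $(M,qN)$ must then cross one of the paths from the origin that end on either side of $M$. Hence
\begin{equation}
0\le Q_{M,N}-P_{M,N}\le\Pr(r_N<M).\label{PQ}
\end{equation}

Let $\a$ lie in a compact subset of $(\a_-,\a_+)$. By (\ref{edge}) and (\ref{PQ}), $P_{M,N}$ differs from $\Pr(T>N,\hat T>N)$ by $O(e^{-cN})$. With an error of the same order we may replace the two events by $\{T>k\}$ and $\{\hat T>N-k\}$, where $k=\lfloor N/2\rfloor$. These are independent, and (ii) follows.

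\medskip
For (iii) we need a renewal formula that converges at $t=1$. From now on $F$, $G$ and the breaks refer to the left edge.

\medskip\noindent
{\it Lemma 5: In the percolating phase $F(1,1)=1$, and
\begin{equation}
\sum_{M,N}Q_{M,N}\,t^Ms^N=\frac{K(t,s)}{(1-t)\,[1-F(t,s)]},\label{Qgen}
\end{equation}
where $F$ and $K$ converge absolutely in a neighborhood of $(1,1)$. The function $B$ of Lemma 3 satisfies $B(0)=\theta\hth$.

\medskip\noindent
Proof of Lemma 5:}

\medskip
Fix $a\in(\a_-,\a_+)$. Since $l_k$ is nondecreasing in $k$, (\ref{edge}) gives
\begin{equation}
\Pr(l_k\ge m)\le Ce^{-cm},\qquad m\ge ak.\label{ltail}
\end{equation}
Until the restart procedure stops, its increments $\tau_{i+1}-\tau_i$ are independent copies of $T$. By Lemma 4, $\E[e^{\epsilon T};T<\infty]<1$ for small $\epsilon>0$. Summing over the number of restarts gives $\sum_mF_k(m)\le Ce^{-\epsilon k}$. With (\ref{ltail}) this yields $F_k(m)\le Ce^{-c(k+m)}$. The coefficients $\Pr(T>n)$ of $1/(1-F(1,s))$ lie in $[\theta,1]$, so $F(1,1)=1$.

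\medskip
Write
\[
Q_{M,N}=\Pr(T>N,\,l_N\le M)-\sum_{i=1}^N\Pr\big(T>N,\,l_N\le M,\,\hat T(M,N)=i\big).
\]
The event $\{\hat T=i\}$ does not depend on the first $N-i$ layers. Cutting at the last $N$-break in $[0,N-i]$ therefore turns the sum into $\sum_{k,b}G_k(b)Y_{N-k}(M-b)$, where
\[
Y_j(m)=\sum_{i=1}^j\Pr\big(T>j,\ l_j\le m,\ \hat T(m,j)=i,\ \text{no $j$-break in }[1,j-i]\big).
\]
This proves (\ref{Qgen}) with
\[
K(t,s)=1-\sum_{j\ge1,\ m\ge0}\big[Y_j(m)-Y_j(m-1)\big]t^ms^j .
\]
In the events defining $Y_j(m)$, either $j/2<\hat T<\infty$ or the first $j$-break after level $0$ exceeds $j/2$. Hence $Y_j(m)\le Ce^{-cj}$.

For $m\ge2aj$ we separate the forward and backward conditions. Replace $l_j\le m$ by $l_j<m/2$. The forward conditions then depend only on the columns to the left of $m/2$, because $k$ is a $j$-break exactly when $l_j$ descends from $l_k$. Next compute $\hat T$ using only the remaining columns. This affects the event $\{\hat T=i\}$ only if, at some level, the backward cluster is nonempty and lies entirely to the left of $m/2$. By (\ref{ltail}) for the original and the reversed model, each change has probability at most $Ce^{-cm}$. After the changes the two conditions are independent, and undoing them in each factor gives
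\[
Y_j(m)=\sum_{i=1}^j\Pr(\hat T=i)\,\Pr\big(T>j,\ \text{no $j$-break in }[1,j-i]\big)+O(je^{-cm}).
\]
The main term does not depend on $m$. Combining the two estimates, we obtain
\[
|Y_j(m)-Y_j(m-1)|\le Ce^{-c(j+m)},
\]
so $K$ converges near $(1,1)$.

The coefficient of $s^N$ in $K(1,s)/(1-F(1,s))$ is $\lim_{M\to\infty}Q_{M,N}$. By the same separation of columns this equals $\Pr(T>N)\Pr(\hat T>N)$. Letting $N\to\infty$ in (\ref{coef}) gives $B(0)=\theta\hth$. $\square$

\medskip
We now prove (iii). Apply Lemma 3 at $(1,1)$. By (\ref{root}), $L(\l)=\La(\l)$ for small $\l<0$. Hence $L(0)=0$, $L'(0)=\a_-$, and $\sigma^2:=L''(0)>0$. Taking $K=1$ in (\ref{coef}) gives $\langle k\rangle=1/\theta$, so (\ref{moments}) becomes
\[
\a_-=\theta\sum_{k,m}mF_k(m),\qquad \sigma^2=\theta\sum_{k,m}(m-\a_-k)^2F_k(m).
\]
For $\a$ near $\a_-$, let $\l$ solve $L'(\l)=\a$ and put $J(\a)=\l\a-L(\l)$. This function is analytic, equals $I$ for $\a<\a_-$, and has the stated expansion.

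Choose $\varphi_0$ small, and then $\rho>0$ and $\delta>0$ small compared with $\varphi_0$ and $\eta$. Extract the coefficient of $t^M$ in (\ref{Qgen}) on $|t|=e^{-\rho}$. By (\ref{coef}), (\ref{PQ}) and (\ref{edge}),
\begin{equation}
P_{M,N}=\frac1{2\pi i}\int_{-\rho-i\varphi_0}^{-\rho+i\varphi_0}\frac{B(z)}{1-e^z}\,e^{N[L(z)-\a z]}\,dz+O(e^{-cN})\label{contour}
\end{equation}
for $|\a-\a_-|<\delta$, where $c$ does not decrease when $\delta$ is reduced.

The saddle $z=\l$ passes through the pole $z=0$ at $\a=\a_-$. We treat this by the standard substitution \cite{bleistein,lr}
\[
u=w+(z-\l)\left[\frac{2\,(L(z)-\a z+J)}{(z-\l)^2}\right]^{1/2},\qquad
L(z)-\a z=\tfrac12u^2-wu .
\]
It is analytic in $(z,\a)$ and conformal in $z$ near $(0,\a_-)$. It sends $z=0$ to $u=0$ and $z=\l$ to $u=w$. Since $B(0)=\theta\hth$,
\[
\frac{B(z)}{1-e^z}\frac{dz}{du}=-\frac{\theta\hth}{u}+g(u,\a)
\]
with $g$ analytic. At the ends of the contour the real part of the exponent is at most $-cN$. Up to $O(e^{-cN})$, the pole term may thus be integrated along a whole vertical line to the left of $0$, where
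\[
-\frac1{2\pi i}\int e^{N(u^2/2-wu)}\,\frac{du}u=\Phi(w\sqrt N).
\]
The regular term may be integrated along a vertical segment through $w$. It contributes $(2\pi N)^{-1/2}e^{-NJ}[g(w,\a)+O(1/N)]$. Reducing $\delta$ so that $J<c/2$ absorbs the exponential errors. This proves (\ref{uniform}) with $D=g(w,\a)/\sqrt{2\pi}$.

For $\l\ne0$ we have
\[
g(w,\a)=\frac{\theta\hth}w+\frac{B(\l)}{(1-e^\l)\sqrt{L''(\l)}}.
\]
The first term cancels the leading term of the Gaussian tail in (\ref{uniform}). What remains is (\ref{twosided}), with
\[
A(\a)=\frac{B(\l)}{|1-e^\l|\sqrt{2\pi L''(\l)}} .
\]
Since $\l\sim(\a-\a_-)/\sigma^2$, we obtain (\ref{xi}).

\medskip
It remains to prove the two statements for $q=1$ and $x<1$. Reflection in the diagonal gives $P_{M,N}(x,y)=P_{N,M}(y,x)$. Mark the quantities of the reflected model by a tilde. The interior of the domain of convergence of $\sum P_{M,N}e^{\l M+\mu N}$ is given both by $\mu<-\La(\l)$ and by $\l<-\tilde\La(\mu)$. So $-\La$ and $-\tilde\La$ are inverse functions.

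If $\La(0)<0$, the point $\l=0$ corresponds to some $\mu\ne0$, where $\tilde\La$ is analytic with positive first and second derivatives. Hence $\La$ is analytic at $0$ with $\La''(0)>0$, and $\a_-=\a_+$. Formula (\ref{OZ}) for the reflected model covers a neighborhood of this remaining direction, with $I(\a)=\a\tilde I(1/\a)$ and $A(\a)=\a^{-1/2}\tilde A(1/\a)$.

In the percolating phase the reflected model is also percolating, with $\tilde\a_-=1/\a_+$. It has the same $\theta$, which is the probability of an infinite cluster. Part (iii) for the reflected model is then the statement at $\a_+$. This completes the proof. $\square$

\medskip
To summarize, the critical behavior found by Domany and Kinzel and by Chen and Wu does not depend on the presence of full rows. The renewal formula (\ref{exact}) replaces their rational generating functions. It determines the asymptotic form of $P_{M,N}$ in every direction outside the cone, and (\ref{uniform}) carries this form across the edge with $\nu=2$ on both sides. The constants are given by convergent series and not in closed form. For the standard model two cases remain untreated: the diagonal direction at $p=p_c$, and the exact size of the exponentially small correction deep inside the cone.

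\end{document}
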